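# Boundary counterterms for Einstein-Gauss-Bonnet and Lovelock gravity with an arbitrary boundary metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the intrinsic boundary counterterms for asymptotically locally anti-de Sitter solutions of Einstein-Gauss-Bonnet theory, and of any Lovelock theory with a non-degenerate vacuum. They follow from a recursion which is exact in the couplings. We prove that they make the action and the boundary stress tensor finite in every spacetime dimension $d$ and for every boundary metric. The recursion is solved explicitly through eight derivatives, which removes all power divergences for $d\le 11$. The result disproves the general counterterm conjectured by Brihaye and Radu, for every $d\ge 8$ and every nonzero Gauss-Bonnet coupling. Black holes and black strings provide independent checks and an exact counterexample.

## 1 Introduction

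In the AdS/CFT correspondence [1], the generating functional of the boundary theory is given by the on-shell gravitational action. This action diverges, and the standard remedy is to add local functionals of the boundary metric [2]. For Einstein gravity these counterterms follow from a known algorithm [3, 4], which has been carried out through ten derivatives [5].

Einstein-Gauss-Bonnet (EGB) theory is the simplest extension with second order field equations, and much less is known there. Brihaye and Radu [6] proposed counterterms for $d\le9$ by cancelling the divergences of particular solutions. They conjectured that each order consists of the Einstein counterterm and a Lovelock density, with coefficients linear in a parameter $U$ defined below. They left open whether their expressions hold for all boundaries.

Liu and Sabra [7] solved the Hamilton-Jacobi equation through four derivatives and to first order in the coupling. They identified the nonlinear relation between momentum and extrinsic curvature as the obstacle at finite coupling. Higher orders have been obtained for special boundaries [8]. The extrinsic Kounterterms [9] leave divergences when the boundary Weyl tensor is nonzero [10, 11]. To our knowledge, the best result for a general boundary is that of Anastasiou, Araya, Chakraborty, Corral and Olea [11], which is exact in the coupling and reaches four derivatives, i.e. $d\le7$. The logarithmic terms for $d=7$ and $d=9$ are known as Weyl anomalies [12, 13], but they do not determine the power counterterms in higher dimensions.

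The first aim of this paper is to solve the problem in every dimension. We use a Lagrangian form of the method of [3, 4], in which the momentum relation never has to be inverted in closed form. We then find the six- and eight-derivative terms for all $d$ and all Lovelock couplings. The conjecture of [6] misses a term cubic in the Weyl tensor at six derivatives. At higher orders the coefficients have poles of unbounded order at $U=0$.

Section 2 contains the results and their proofs. Black holes are treated in Section 3 and black strings in Section 4. We close with some remarks in Section 5.

## 2 The formalism

### 2.1 The action and field equations

We take $d=n+1\ge5$ and

$$I=\frac1{16\pi G}\int d^dx\sqrt{-g}\,\Big(\mathcal R-2\Lambda+\frac\alpha4L_{GB}\Big)+I_b ,\tag{2.1}$$

where $I_b$ is the Gibbons-Hawking-Myers surface term [14]. Higher Lovelock terms may be added, each with its surface term. The radius of the AdS vacuum is the unit of length. Near the boundary,

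$$ds^2=d\eta^2+\gamma_{ab}dx^adx^b,\qquad K_{ab}=\tfrac12\partial_\eta\gamma_{ab}.$$

The surfaces of constant $\eta$ are taken compact, and $\int$ without a measure means $\int d^nx\sqrt{-\gamma}$. The Riemann, Weyl and Schouten tensors of $\gamma$ are $R$, $W$ and $P$, and

$$J=P^a{}_a,\qquad C_{abc}=\nabla_cP_{ab}-\nabla_bP_{ac},\qquad B_{ab}=\nabla^cC_{abc}+W_{acbd}P^{cd}.$$

We use double forms [15]. A $(p,p)$ form is a $p$-form with values in $p$-vectors. Such forms are multiplied by the wedge product in both slots, which is commutative. **Products and powers always have this meaning, never the matrix one.** Thus $\gamma,K,P$ are $(1,1)$ forms, and $R=W+\gamma P$ is a $(2,2)$ form. The full contraction of a product of $(1,1)$ forms $A$ and $(2,2)$ forms $\omega$ is

$$\langle A\cdots\omega\rangle=\delta^{a_1\dots a_p}_{b_1\dots b_p}\,A^{b_1}{}_{a_1}\cdots\tfrac14\,\omega^{b_{p-1}b_p}{}_{a_{p-1}a_p},$$

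with $\delta$ the determinant of Kronecker symbols. In particular $2^k\langle R^k\rangle$ is the $k$-th Lovelock density. Writing $A\cdot A'=A^{ab}A'_{ab}$, one has, for any $(p,p)$ form $\omega$,

$$\begin{gathered}\langle\gamma\omega\rangle=(n-p)\langle\omega\rangle,\qquad \langle AA'\rangle=\mathrm{tr}A\,\mathrm{tr}A'-A\cdot A',\\ \langle WA\rangle=0,\qquad\langle WAA'\rangle=W_{acbd}A^{ab}A'^{cd}.\end{gathered}\tag{2.2}$$

For a variation $\delta\gamma_{ab}=2\kappa_{ab}$ we vary the coframe by $\delta\theta^a=\kappa^a{}_b\theta^b$. The density $\sqrt{-\gamma}\langle\omega\rangle$ is the $\epsilon$-contraction of $\omega\wedge\theta^{n-p}/(n-p)!$, and the spin connection varies by $(\nabla^b\kappa^a{}_c-\nabla^a\kappa^b{}_c)\theta^c$. Hence

$$\delta_\kappa\!\int\langle\omega\rangle=\int\langle\kappa\omega+\delta\omega\rangle,\qquad\delta R=-\Delta\kappa,\qquad\delta_\kappa\!\int\langle R^j\rangle=\int\langle\kappa R^j\rangle .\tag{2.3}$$

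Here $\Delta\kappa$ enters a bracket as $\nabla_{a_1}\nabla^{b_1}\kappa^{b_2}{}_{a_2}$, and the last relation uses the Bianchi identity. A symbol such as $\delta_P$ means that $\kappa$ is set equal to $P$ after the variation.

By the Gauss equation, $F=R-\frac12K^2+\frac12\gamma^2$ vanishes in AdS. Suppose that the Lagrangian contains the $p$-th Lovelock density with coefficient $2^{-p}g_p/8\pi G$. The $\eta\eta$ field equation is then

$$\sum_p g_p\big\langle(F-\tfrac12\gamma^2)^p\big\rangle\equiv\langle\Phi(F)\rangle=0,\qquad\Phi(F)=\sum_{1\le p\le n/2}u_pF^p ,\tag{2.4}$$

where the factors of $\gamma$ have been removed with (2.2). We write $U=u_1$ and assume $U\ne0$, so that the vacuum is non-degenerate. For EGB theory,

$$U=1-\tfrac12\alpha(n-2)(n-3),\qquad u_2=\frac\alpha2=\frac{1-U}{(n-2)(n-3)},\qquad u_{p\ge3}=0 .$$

This $U$ is the parameter used in [6].

With the surface terms included, the Lovelock action has the first order form $8\pi G\,I=\int d\eta\int\langle L\rangle$ [16]. Here $L$ is obtained from $\Phi(F)$ by dividing the part of degree $2j$ in $K$ by $1-2j$. Thus $L$ is even in $K$, $L-K\partial_KL=\Phi(F)$ and $\partial_K^2L=\Phi'(F)$. Taylor's formula about $K=\gamma$ gives, with $X=K-\gamma$,

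$$L=\Phi(R)+K\psi+\Psi(X),\tag{2.5}$$

$$\psi=\gamma\int_0^1\Phi'\big(R+\tfrac12(1-t^2)\gamma^2\big)dt,\qquad
\Psi(X)=X^2\int_0^1(1-t)\,\Phi'\big(R-t\gamma X-\tfrac12t^2X^2\big)dt .$$

For EGB theory, $\Psi=\frac U2X^2+u_2\big(RX^2-\frac13\gamma X^3-\frac1{12}X^4\big)$.

### 2.2 The counterterms and boundary stress tensor

The term $K\psi$ in (2.5) is a total $\eta$-derivative. Indeed, expanding $\psi$ and using (2.2), (2.3) gives $\int\langle\kappa\psi\rangle=\delta_\kappa S_0$, with

$$S_0=\sum_p\sum_{j=0}^{p-1}\frac{p!\,(n-1-2j)!\;u_p}{j!\,(2p-2j-1)!!\,(n-2p)!}\int\langle R^j\rangle .\tag{2.6}$$

For EGB theory, $S_0=\int\big[(n-1)\frac{2+U}3+\frac{2(1-U)}{n-2}\langle R\rangle\big]$.

A local expression has *order* $k$ if it contains $2k$ derivatives of $\gamma$, and a subscript $k$ on a bracket selects that order. We define scalars $a_k$ and symmetric tensors $X_k$, both of order $k$, by

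$$a_k=\big\langle\Phi(R)+\Psi(\bar X)-\bar X\,\Psi'(\bar X)\big\rangle_k\qquad(1\le k\le n/2),\tag{2.7}$$

$$\int\big\langle\kappa\,\Psi'(\bar X)\big\rangle_k=\frac1{n-2k}\,\delta_\kappa\!\int a_k\quad\text{for all }\kappa\qquad(1\le k<n/2),\tag{2.8}$$

where $\bar X=\sum_{k<n/2}X_k$.

These equations form a recursion. The right side of (2.7) involves only $X_1,\dots,X_{k-1}$. In (2.8), $X_k$ appears only through $U\langle\kappa X_k\rangle$, and this pairing is non-degenerate by (2.2).

The counterterm is $I_{ct}=-S/8\pi G$, with

$$S=S_0+\sum_{1\le k<n/2}\frac1{n-2k}\int a_k+\eta\int a_{n/2},\tag{2.9}$$

the last term being present only for even $n$. The stress tensor $T^{ab}=\frac2{\sqrt{-\gamma}}\,\delta(I+I_{ct})/\delta\gamma_{ab}$ is given by

$$8\pi G\int\kappa\cdot T=\int\langle\kappa\,\Psi'(K-\gamma)\rangle-\delta_\kappa(S-S_0).\tag{2.10}$$

Our results are the following.

**A. Finiteness in every dimension.** *Consider any solution with $K^a{}_b-\delta^a_b=O(e^{-\epsilon\eta})$ for some $\epsilon>0$, together with all tangential derivatives. Then $I+I_{ct}$ and $\sqrt{-\gamma}\,T^a{}_b$ have finite limits as $\eta\to\infty$. Up to finite terms, (2.9) is the only local covariant counterterm which cancels the divergences of the Fefferman-Graham expansion for every boundary metric.*

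**B. Explicit form.** *Up to total derivatives,*

$$a_1=U\langle R\rangle,\qquad a_2=u_2\langle R^2\rangle-\tfrac U2\langle P^2\rangle,$$

$$a_3=u_3\langle R^3\rangle+UE_3-\frac{u_2\,\langle R^3-W^3\rangle}{3(n-4)(n-5)},\tag{2.11}$$

$$a_4=u_4\langle R^4\rangle+UE_4+u_2H_4-\frac{u_3\,\langle R^4-W^4\rangle}{4(n-6)(n-7)}-\frac{u_2^2\,\langle V^2\rangle}{2(n-4)^2\,U},\tag{2.12}$$

*where*

$$E_3=\frac1{n-2}\Big[\tfrac12\langle P^3\rangle+\frac{P\cdot B}{n-4}\Big],$$

$$\begin{aligned}E_4={}&-\frac{\langle P^4\rangle}{2(n-2)(n-4)}-\frac{(n-8)\langle N^2\rangle}{8(n-4)}+\frac{(5n-22)\,B\cdot B}{2(n-2)^2(n-4)^2(n-6)}\\&+\frac{(n-8)\langle NB\rangle-\langle WP^3\rangle+\frac32J|C|^2-6P^{bd}C_{abc}C^a{}_d{}^c}{(n-2)(n-4)(n-6)},\end{aligned}$$

$$H_4=\frac{\langle P^4\rangle}4+\frac{\langle WP^3\rangle}{n-4}+\frac{\Big\langle W^2\Big(P^2+\frac{n-8}2N-\frac{2(n-5)}{(n-2)(n-4)}B\Big)-2WZ\Big\rangle}{(n-4)(n-6)} .$$

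The auxiliary tensors are

$$N_{ab}=\frac2{n-2}\Big[JP_{ab}-P_a{}^cP_{cb}-\frac{J^2-P\cdot P}{2(n-1)}\gamma_{ab}\Big],\qquad V_{ab}=W_{acde}W_b{}^{cde}-\frac{3|W|^2}{4(n-1)}\gamma_{ab}.$$

They satisfy $\langle\kappa P^2\rangle=(n-2)\langle\kappa N\rangle$ and $\langle\kappa W^2\rangle=\langle\kappa V\rangle$. The $(3,3)$ form $Z$ enters a bracket as $\frac14C^{b_1}{}_{a_2a_3}C_{a_1}{}^{b_2b_3}$, so that

$$\langle WZ\rangle=\tfrac14W^{bcde}C^a{}_{bc}C_{ade}-W^{cade}C_{dbc}C_a{}^b{}_e .$$

The terms through $a_2$ agree with [6, 11]. The densities $E_3,E_4$ are the counterterms of Einstein gravity, known in another basis [3, 5]. Result B removes every divergence for $d\le10$ and every power divergence for $d=11$.

**C. The conjecture of [6] is false.** *For EGB theory with $\alpha\ne0$ and any $d\ge8$, $\int a_3$ is not a linear combination of $\int E_3$ and $\int\langle R^3\rangle$, whatever the coefficients. Moreover, for $3\le k<n/2$, $\int a_k$ has a pole of order at most $k-3$ at $U=0$, and of order exactly $k-3$ when $k$ is even.*

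### 2.3 Cancellation of the divergences

We first prove A. Put $\hat L=\int\langle L\rangle-dS/d\eta$, which is the $\eta$-derivative of $8\pi G(I+I_{ct})$. Under a constant rescaling, $\delta_\gamma\int a_k=(n-2k)\int a_k$. Therefore

$$\hat L=\int\langle\Phi(R)+\Psi(X)\rangle-\sum_{k\le n/2}\int a_k-\delta_X(S-S_0).$$

Write $X=\bar X+Y$. By (2.8), the terms linear in $Y$ cancel at all orders below $n/2$. By (2.7) and (2.8), the terms without $Y$ cancel at all orders up to and including $n/2$. Hence

$$\hat L=\int\Big[\ell_0+\ell_1\cdot Y+\tfrac U2\langle Y^2\rangle+\dots\Big].\tag{2.13}$$

Here $\ell_0$ is local of order $>n/2$ and $\ell_1$ is local of order $\ge n/2$, with coefficients at most linear in $\eta$. The omitted terms are cubic or higher in $Y$, or quadratic in $Y$ with a coefficient of positive order.

We use the coframe with $\partial_\eta\theta=K\theta$. All estimates below refer to frame components and include all tangential derivatives. By hypothesis, $e^{-\eta}\theta$ converges to the coframe of a boundary metric $g_0$. A local tensor of order $k$ is therefore $O(e^{-2k\eta})$, and so are the coefficients of its linearization. In particular

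$$\ell_0=O(\eta e^{-(n+1)\eta}),\qquad\ell_1=O(\eta e^{-n\eta}).$$

Since $\hat L$ differs from the original Lagrangian by a total derivative, it gives the same tangential field equations. Under $\delta\theta=\kappa\theta$, the matrix $(\partial_\eta\theta)\theta^{-1}$ changes by $\partial_\eta\kappa+[\kappa,K]$. The commutator is antisymmetric, so $\delta K=\partial_\eta\kappa$. The equations are thus

$$\partial_\eta\big(\sqrt{-\gamma}\,\tau\big)=\sqrt{-\gamma}\;\Xi .\tag{2.14}$$

Here $\tau=8\pi G\,T$ is the derivative of the integrand of $\hat L$ with respect to $X$, and $\int\kappa\cdot\Xi$ is the variation of $\hat L$ at fixed $X$.

We may take $\epsilon<1$ and irrational. Suppose that $Y=O(e^{-s\eta})$ with $\epsilon\le s<n$, which holds initially for $s=\epsilon$. At fixed $X$ we have $\delta Y=-\delta\bar X$, and $\bar X$ has positive order. So (2.13) shows that $\Xi$ is a sum of terms of sizes $\eta e^{-(n+1)\eta}$, $\eta e^{-n\eta}Y$, $e^{-2\eta}Y$ and $Y^2$. Therefore

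$$\Xi=O(e^{-(s+\epsilon)\eta}),\qquad\tau=\ell_1+U(\gamma\,\mathrm{tr}Y-Y)+O(e^{-(s+\epsilon)\eta}).$$

If $s+\epsilon<n$, integrating (2.14) from a fixed $\eta$ gives $\tau=O(e^{-(s+\epsilon)\eta})$. Since $U\neq0$, the same estimate holds for $Y$. After finitely many such steps we reach $s<n<s+\epsilon$.

The right side of (2.14) is then integrable, so $\sqrt{-\gamma}\,T^a{}_b$ converges. Also

$$\hat L=O(\eta e^{-\eta})+O(e^{(n-2s)\eta})$$

is integrable, so the action converges.

For the action, this argument needs the field equations only up to errors $O(e^{-n\eta})$. Albin [17] has shown that, for a non-degenerate Lovelock vacuum, Fefferman-Graham metrics solving the equations to this accuracy exist for every $g_0$.

Suppose now that a second local counterterm also cancels the divergences. Let $D_k$ be the lowest order part of the difference which is not identically zero. If $k<n/2$, the difference behaves as $e^{(n-2k)\eta}(D_k[g_0]+o(1))$, and it diverges for some $g_0$. The same reasoning then fixes the coefficient of $\eta$. This completes the proof of A.

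We record one consequence of (2.10). If the induced metrics and extrinsic curvatures of two expansions differ at relative order $e^{-n\eta}$, then

$$8\pi G\,\delta T^a{}_b=U\big(\delta^a_b\,\delta K^c{}_c-\delta K^a{}_b\big)+o(e^{-n\eta}),\tag{2.15}$$

because every other term carries an additional decaying factor.

### 2.4 The terms with up to eight derivatives

Put $a'_k=a_k-u_k\langle R^k\rangle$ and $S'=\sum_k\int a'_k/(n-2k)$. Using (2.3) and (2.8), equation (2.7) becomes

$$\int a'_k=\Big[\int\langle\Gamma(X)\rangle-\delta_XS'\Big]_k,\qquad\Gamma(X)=\Psi(X)-X\sum_{p<n/2}\frac{u_pR^p}{n-2p},$$

evaluated at $X=\bar X$. Equation (2.8) says that the bracket is stationary in $X$. Counting $X$ as order one, the first terms of $\Gamma$ are

$$\Gamma_2=U\Big(\tfrac12X^2-\frac{XR}{n-2}\Big),\qquad\Gamma_3=u_2\Big(RX^2-\tfrac13\gamma X^3-\frac{XR^2}{n-4}\Big),$$

$$\Gamma_4=-\tfrac{u_2}{12}X^4+u_3\Big(\tfrac32R^2X^2-\gamma RX^3+\tfrac14\gamma^2X^4-\frac{XR^3}{n-6}\Big).$$

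Since $\langle\kappa R\rangle=(n-2)\langle\kappa P\rangle$, stationarity gives

$$X_1=P,\qquad U\!\int\langle\kappa X_2\rangle=\delta_\kappa S'_2-\int\langle\kappa\,\Gamma_3'(P)\rangle .$$

It also makes $X_3$ drop out of $a_4$. We obtain $a'_2=-\frac U2\langle P^2\rangle$ and

$$\int a'_3=\int\langle\Gamma_3(P)\rangle-\delta_PS'_2,\qquad\int a'_4=\int\big\langle\Gamma_4(P)-\tfrac U2X_2^2\big\rangle-\delta_PS'_3 .\tag{2.16}$$

**Six derivatives.** Vary the identity $\langle AR\rangle=(n-2)\langle AP\rangle$ by means of (2.3), keeping the form $A$ fixed. This gives

$$(n-2)\langle A\,\delta P\rangle=\langle A(\kappa W-\kappa P-\Delta\kappa)\rangle .$$

Since $C$ and $B$ are traceless, $\langle A(WP-\Delta P)\rangle=A\cdot B=-\langle AB\rangle$. Taking first $A=P$ and integrating by parts, and then $\kappa=P$, we find

$$\delta_\kappa\!\int\langle P^2\rangle=\int\Big\langle\kappa\Big((n-4)N-\frac{2B}{n-2}\Big)\Big\rangle,\qquad\delta_PP=Q\equiv-N-\frac B{n-2}.$$

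The first relation gives $-\delta_PS'_2=U\int E_3$.

Next write $\Gamma_3(P)=u_2\Theta$. Inserting $R=W+\gamma P$,

$$\begin{aligned}\langle\Theta\rangle&=\Big\langle RP^2-\frac{n-3}3P^3-\frac{R^2P}{n-4}\Big\rangle\\&=-\Big\langle\frac{W^2P}{n-4}+WP^2+\frac{n-3}3P^3\Big\rangle=-\frac{\langle R^3-W^3\rangle}{3(n-4)(n-5)} .\end{aligned}\tag{2.17}$$

This proves (2.11). In the same way $\langle\kappa\,\Gamma'_3(P)\rangle=-u_2\langle\kappa W^2\rangle/(n-4)$, so

$$X_2=X_2^E+\frac{u_2V}{(n-4)U},\qquad X_2^E=-\frac N2+\frac B{(n-2)(n-4)} .$$

The term in $V$ agrees with the Fefferman-Graham coefficient found in [11].

**Eight derivatives.** The $u_3$ part of $\langle\Gamma_4(P)\rangle$ is

$$-\Big\langle\frac{W^3P}{n-6}+\tfrac32W^2P^2+(n-5)WP^3+\frac{(n-4)(n-5)}4P^4\Big\rangle=-\frac{\langle R^4-W^4\rangle}{4(n-6)(n-7)}.$$

The term in $u_2^2/U$ comes from $X_2^2$. The remaining terms of (2.16) are

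$$\int E_4=-\frac{\delta_P\int E_3}{n-6}-\frac12\int\langle(X_2^E)^2\rangle,\qquad
\int H_4=-\frac{\delta_P\int\langle\Theta\rangle}{n-6}-\int\Big\langle\frac{P^4}{12}+\frac{W^2X_2^E}{n-4}\Big\rangle .\tag{2.18}$$

One integration by parts, together with the Bianchi identity, gives

$$\int\langle P\Delta P\rangle=\int\langle Z\rangle,\qquad\int\langle P^2\Delta P\rangle=2\int\langle PZ\rangle,\qquad\int\langle RP\Delta P\rangle=\int\langle RZ\rangle .$$

Hence, by (2.3),

$$\begin{aligned}\delta_P\!\int\langle P^3\rangle&=\int\langle P^4+3(n-2)NQ\rangle,\\
\delta_P\!\int\langle RP^2\rangle&=\int\langle RP^3+2RPQ-2PZ\rangle,\\
\delta_P\!\int\langle R^2P\rangle&=\int\langle R^2P^2+R^2Q-2RZ\rangle.\end{aligned}\tag{2.19}$$

Combining these as in (2.17), we get

$$\delta_P\!\int\langle\Theta\rangle=-\int\Big\langle\frac{n-6}3P^4+\frac{n-6}{n-4}WP^3+\frac{W^2(P^2+Q)-2WZ}{n-4}\Big\rangle .$$

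Substitution in (2.18) gives $H_4$.

For $E_4$ we also need the variation of the Cotton tensor. Define

$$I_1=P^{ad}C_{abc}C_d{}^{bc},\qquad I_2=P^{bd}C_{abc}C^a{}_d{}^c .$$

Expanding the determinants gives $\langle Z\rangle=\frac12|C|^2$ and $2\langle PZ\rangle=J|C|^2-I_1-2I_2$. The cyclic identity for $C$ gives $P^{bd}C_{abc}C^c{}_d{}^a=I_2-\frac12I_1$.

In coordinate components, $\delta_PP_{ab}=Q_{ab}+P_a{}^cP_{cb}$. Including the variation of the connection,

$$\delta_PC_{abc}=\nabla_cQ_{ab}-\nabla_bQ_{ac}+P_a{}^dC_{dbc}-P_b{}^dC_{cda}+P_c{}^dC_{bda}.$$

It follows that

$$\delta_P\!\int\tfrac12|C|^2=\int\big(\tfrac12J|C|^2+I_1-4I_2+2\langle Q\Delta P\rangle\big).$$

Now $\int P\cdot B=\int\big(\langle RP^2\rangle-(n-3)\langle P^3\rangle-\frac12|C|^2\big)$. With (2.19), this yields

$$\delta_P\!\int P\cdot B=\int\Big[\Big\langle WP^3-P^4+(n-2)(n-3)N^2+(n-1)NB+\frac{2B^2}{n-2}\Big\rangle-\tfrac32J|C|^2+6I_2\Big].$$

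Inserting this and the first line of (2.19) in (2.18), and using $\langle B^2\rangle=-B\cdot B$, gives $E_4$. This proves B.

### 2.5 The dependence on the Gauss-Bonnet coupling

We turn to C. If $u_2\ne0$, the conjectured form requires

$$\int\langle\Theta\rangle=x\int E_3+y\int\langle R^3\rangle$$

for some constants $x,y$ and all metrics. Consider a small static transverse traceless wave on a flat torus. At second order in its amplitude only $\int E_3$ is nonzero, through $\int|C|^2$. Hence $x=0$.

Next take the product of a unit $S^2$ and a flat $T^{n-2}$, for which $R^2=0$. The eigenvalues of $P$ are $q=-1/[(n-1)(n-2)]$ on the torus and $-(n-2)q$ on the sphere. Then $\langle RP^2\rangle=(n-2)(n-3)q^2$ and $\langle P^3\rangle=-nq^2$, so

$$\langle\Theta\rangle=\tfrac23(n-3)(2n-3)\,q^2\ne0,\qquad\langle R^3\rangle=0 .$$

This is a contradiction. By the uniqueness in A, the conjecture fails for every $d\ge8$.

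For the poles, put $\lambda=u_2/U=(1-U)/[(n-2)(n-3)U]$. For $k\ge3$, (2.7) reads

$$\frac{a_k}U=\Big\langle-\tfrac12\bar X^2+\lambda\big(-R\bar X^2+\tfrac23\gamma\bar X^3+\tfrac14\bar X^4\big)\Big\rangle_k .$$

Induction with (2.8) shows that $X_k$ is a polynomial in $\lambda$ of degree at most $k-1$. For $k\ge3$, $a_k/U$ has degree at most $k-2$. This gives the upper bound on the pole.

Neither the $X^4$ term of $\Psi$ nor the variation of $S'$ contributes at the highest degree. The leading coefficients are therefore generated by the stationary value of $\langle\Gamma_2+\Gamma_3\rangle$. Set $X=P+Y$. For $k\ge4$, the $\lambda^{k-2}$ term of $a_k/U$ is the order $k$ part of the stationary value of

$$\Big\langle\tfrac12Y^2+\lambda\Big(WY^2-\tfrac13\gamma Y^3-\frac{YW^2}{n-4}\Big)\Big\rangle .$$

Its coefficient is thus a polynomial $\mathcal P_k(W)$ in the Weyl tensor alone.

Take a diagonal $W$ with $W^{ij}{}_{ij}=1$ for $i-j\equiv\pm1$, $W^{ij}{}_{ij}=-1$ for $i-j\equiv\pm2\pmod n$, and zero otherwise. Then $V\propto\gamma$ and $w=\langle W^2\rangle\ne0$. The stationary point is $Y=y\gamma$, where

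$$y-\lambda(n-2)(n-3)y^2=\frac{\lambda w}{n(n-1)} .$$

The derivative of the stationary value with respect to $w$ is $-\lambda y$. Solving the quadratic as a series in $\lambda$ gives

$$\mathcal P_{2j+4}=-\frac1{(j+1)(j+2)}\binom{2j}j\frac{[(n-2)(n-3)]^j}{[n(n-1)]^{j+1}}\,w^{j+2}\ne0 .$$

Finally, a local Weyl rescaling with parameter $\sigma$ changes $\int\mathcal P_k$ by $(n-2k)\int\sigma\mathcal P_k$. For $2k<n$ this functional therefore cannot vanish identically. This completes the proof of C.

## 3 EGB-AdS black holes

### 3.1 Static solutions

The black holes of Dotti and Gleiser [18] give an exact test with a nonzero boundary Weyl tensor. For $d\ge6$ they have the line element

$$ds^2=\frac{dr^2}f+r^2d\Sigma^2-f\,dt^2 .$$

Here $\Sigma$ has dimension $m=n-1$, volume $\mathcal V$ and Ricci tensor $(m-1)\rho_0\,g_{ab}$. Its Weyl tensor obeys $W_{acde}W_b{}^{cde}=(4w_0/m)\,g_{ab}$ with constant $w_0$. Put

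$$\rho=\rho_0/r^2,\qquad w=w_0/r^4,\qquad x=\sqrt f/r,\qquad\phi=1+\rho-x^2 .$$

The solution is determined by

$$U\phi+\tfrac12(1-U)\phi^2+\frac{2u_2w}{m(n-4)}=\frac\mu{r^n},\tag{3.1}$$

on the branch where $\phi\to0$ at infinity.

Before any subtraction, $8\pi G\,T^t{}_t$ equals the contraction of $\partial_KL$ along $\Sigma$, namely

$$\Pi=m\Big[Ux+(1-U)\big((1+\rho)x-\tfrac13x^3\big)\Big].$$

On this product boundary the counterterm is proportional to the time interval, so it subtracts its own density from $\Pi$. Equation (3.1) gives

$$\frac{\partial\Pi}{\partial w}=\frac{u_2}{(n-4)x},\qquad\frac{\partial\Pi}{\partial\mu}=-\frac m{2xr^n}.$$

At $\mu=0$, therefore,

$$\begin{aligned}\Pi={}&m\Big[U(1+\rho)^{1/2}+\tfrac23(1-U)(1+\rho)^{3/2}\Big]+\frac{u_2w}{(n-4)(1+\rho)^{1/2}}\\&-\frac{u_2^2w^2}{2Um(n-4)^2(1+\rho)^{3/2}}+O(w^3).\end{aligned}\tag{3.2}$$

This expansion was obtained without the recursion, and it can be compared with B. On this boundary $B=C=0$. The eigenvalues along $\Sigma$ and along $t$ are $(\frac\rho2,-\frac\rho2)$ for $P$, $(\frac{\rho^2}4,-\frac{3\rho^2}4)$ for $N$, and $(\frac wm,-\frac{3w}m)$ for $V$. Thus

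$$\begin{gathered}\langle W^2P\rangle=\tfrac12(n-6)\rho w,\qquad\langle W^2P^2\rangle=\tfrac14(n-5)(n-8)\rho^2w,\\ \langle W^2N\rangle=\tfrac14(n-8)\rho^2w,\qquad\langle V^2\rangle=(n-8)\,w^2/m .\end{gathered}$$

The $w$-dependent parts of $a_3/(n-6)$ and $a_4/(n-8)$ are then

$$-\frac{u_2\rho w}{2(n-4)}\qquad\text{and}\qquad\frac{3u_2\rho^2w}{8(n-4)}-\frac{u_2^2w^2}{2Um(n-4)^2},$$

exactly as in (3.2). The terms without $w$ agree as well.

By A, the mass is finite in every dimension. It equals

$$M=\frac{\mathcal V}{8\pi G}\Big(\frac{m\mu}2-\Pi_{[n]}\Big),$$

where $\Pi_{[n]}$ is the coefficient of $r^{-n}$ in $\Pi$ at $\mu=0$, which vanishes for odd $n$. For $w_0=0$ and even $n$,

$$\Pi_{[n]}=(n-1)\binom{1/2}{n/2}\frac{(n-1)U-2}{n-3}\,\rho_0^{n/2}.$$

This is the Casimir energy extrapolated in [6] and found with Kounterterms in [9].

### 3.2 A counterexample in eight dimensions

For $d=8$, the six-derivative part of (3.2) is

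$$\tfrac38U\rho^3-(1-U)\Big(\frac{\rho^3}4+\frac{\rho w}{120}\Big),$$

while $E_3=\frac38\rho^3$ for every horizon. The form conjectured in [6] could cancel this term only if $w/\rho^2$ were an affine function of $\langle R^3\rangle/\rho^3$. Using $\langle R^2\rangle=w+90\rho^2$, we find:

| $\Sigma$ | $w/\rho^2$ | $\langle R^3\rangle/\rho^3$ |
|---|---|---|
| $S^6$ | $0$ | $90$ |
| $S^3\times S^3$ | $45/2$ | $0$ |
| $S^2\times S^2\times S^2$ | $60$ | $750$ |

These three points are not collinear. For $\alpha\ne0$, no choice of the two coefficients gives all three black holes a finite mass. This disproof for $d=8$ is independent of results A and B.

With the published coefficients and two unit three-spheres, the mass diverges as

$$M\simeq\frac{17}{625}\,(1-U)\,\frac{\mathcal V\,r}{8\pi G}.$$

## 4 EGB-AdS black string solutions

The black strings of [6] have the metric

$$ds^2=a(r)dz^2+\frac{dr^2}{f(r)}+r^2d\Sigma_{d-3}^2-b(r)dt^2 ,$$

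where $\Sigma_{d-3}$ has constant curvature and volume $\mathcal V$, and $z$ has period $L_z$.

These solutions explain the coefficients published there. The six-derivative term of $S$ in that work has the density

$$\big[1+c_1(U-1)\big]\frac{E_3}{n-6}-8c_2(U-1)\langle R^3\rangle .$$

It agrees with (2.11) on a given product boundary precisely when

$$\frac{\langle\Theta\rangle}{(n-2)(n-3)}=(1-c_1)E_3+8(n-6)\,c_2\langle R^3\rangle .\tag{4.1}$$

For the boundaries of the spherical black hole and black string, with unit spheres, the values are:

| $d$ | boundary | $E_3$ | $\langle\Theta\rangle$ | $8\langle R^3\rangle$ |
|---|---|---|---|---|
| 8 | $\mathbb R\times S^6$ | $3/8$ | $-5$ | $720$ |
| 8 | $\mathbb R\times S^1\times S^5$ | $-11/225$ | $22/675$ | $0$ |
| 9 | $\mathbb R\times S^7$ | $7/8$ | $-35/2$ | $5040$ |
| 9 | $\mathbb R\times S^1\times S^6$ | $625/7056$ | $-3275/1323$ | $720$ |

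Solving (4.1) gives

$$(c_1,c_2)=\Big(\frac{31}{30},-\frac{19}{57600}\Big)\ \text{ for }d=8,\qquad(c_1,c_2)=\Big(\frac{2365}{2313},-\frac{149}{2664576}\Big)\ \text{ for }d=9 .$$

These are exactly the published values. They are the result of fitting two coefficients to the true counterterm on two boundaries. Reproducing them is a further independent check of (2.11).

The charges can now be found in every dimension. In the large-$r$ expansion of [6], two free constants enter as $c_zr^{2-n}$ in $a$, $c_tr^{2-n}$ in $b$, and $(c_z+c_t)r^{2-n}$ in $f$. Along $\Sigma$, $z$ and $t$ respectively, they change $2r^nK^a{}_b$ by

$$c_z+c_t,\qquad c_z+c_t-nc_z,\qquad c_z+c_t-nc_t .$$

Equation (2.15) then gives the mass and the tension, the latter defined from $T^z{}_z$ with the sign used in [6]:

$$M=\frac{U\mathcal VL_z}{16\pi G}\big[c_z-(d-2)c_t\big]+M_c,\qquad\mathcal T=\frac{U\mathcal V}{16\pi G}\big[(d-2)c_z-c_t\big]+\mathcal T_c .$$

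The Casimir terms $M_c,\mathcal T_c$ are independent of $c_z,c_t$, and they are finite by A. They vanish for even $d$, since the rest of the expansion is then even in $1/r$ through the relevant order. Thus these formulas, extrapolated in [6] from $d\le9$, hold for all $d$.

## 5 Further remarks

Equations (2.6)–(2.9) give the Dirichlet counterterms of pure Lovelock gravity in every dimension, for every boundary metric and at finite coupling. The conjecture of [6] is correct through four derivatives. At six derivatives it is repaired by a single term, the cubic Lovelock density of the Weyl tensor. From eight derivatives on, derivative terms specific to the Gauss-Bonnet coupling and inverse powers of $U$ appear.

We have evaluated the recursion for a general boundary only through $a_4$. The higher terms, beginning with the logarithmic term in $d=11$, are determined by (2.7) and (2.8) but are not written out here. Matter fields are not included.

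The degenerate vacuum $U=0$ is also excluded. Result C shows that, for $d\ge10$ and a general boundary, the counterterms have no limit there. That case requires a separate asymptotic analysis.
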